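\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Mf}{\cM_{\mathrm{f}}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\sset}{\mathrm{sSet}}
\newcommand{\pr}[1]{\textup{\textbf{#1}}}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

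\title{Filter Quotient Models of Homotopy Type Theory via Germs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B38, 18N40, 18C50, 03G30}
\keywords{Homotopy type theory, model categories, filter quotients, natural models, germs}

\begin{document}

\begin{abstract}
Rasekh has shown that a \emph{filter quotient} of a suitable model category interprets the same type theory as the original one, including higher inductive types and univalent universes. This yields models of homotopy type theory that lack infinite colimits and have non-standard natural numbers. His proof rebuilds, inside the quotient, the categorical apparatus from which these constructors are obtained.

We give a short proof based on two lemmas. First, every finite diagram in the quotient is the germ of a diagram in the original category. Second, taking germs of presheaves preserves finite limits, representable maps and pushforwards along them. The first lemma transfers the model categorical properties, and the second transfers all rules of a strict model at once. We also show by examples that two clauses of the theorem fail when read literally, and we prove them in corrected form.
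\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Model Categories to Type Theories}
The homotopical semantics of type theory interprets dependent types as fibrations and identity types as path objects \cite{AW09}. Its first univalent instance was Voevodsky's model in simplicial sets \cite{KL21}. Later work identified conditions on a model category that produce the individual constructors. Arndt and Kapulkin treated $\Sigma$- and $\Pi$-types \cite{AK11}, Shulman treated identity types \cite{Shu15a}, and Lumsdaine and Shulman treated higher inductive types \cite{LS20}. The local universes of Lumsdaine and Warren make these interpretations strictly stable under substitution \cite{LW15}. Finally, Shulman constructed strict univalent universes in every type-theoretic model topos \cite{Shu19}.

\subsection{Non-Standard Models via Filter Quotients}
Recursive higher inductive types and universes are constructed by transfinite methods, so these results concern combinatorial model categories. Rasekh showed how to leave that setting. A suitable filter $\Phi$ of subterminal objects in a model category $\cM$ determines a model category $\cM_\Phi$ \cite{Ras25a}, which may fail to have countable coproducts. His main theorem \cite[Theorem 2.14]{Ras25b} says that $\cM_\Phi$ nevertheless models the same constructors as $\cM$. An ultrapower of simplicial sets is the basic example.

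His proof follows the construction of the models layer by layer. It forms quotients of comprehension categories, parameter schemes, fibred categories of structures, the fibration of monads and groupoid-valued pseudofunctors, which takes some twenty lemmas. It then applies the coherence theorems in $\cM_\Phi$. For the simpler constructors it appeals to the fact that the published proofs do not use infinite colimits.

\subsection{A Proof via Germs}
Each $U\in\Phi$ is a closed type with at most one term, and passing to $\cM_\Phi$ amounts to adding these types as hypotheses. Any finite amount of data in $\cM_\Phi$ depends on a single hypothesis $U$. It is therefore ordinary data in $\cM$, in the context $U$, where everything we need is already known. We use this observation in three steps.
\begin{enumerate}[leftmargin=*]
\item Finite diagrams in $\cM_\Phi$ restrict to $\cM$ (Lemma~\ref{lem:restrict}). This gives the model structure and its elementary properties.
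\item The germ functor on presheaves preserves the operations in which rules of type theory are expressed (Lemma~\ref{lem:germ}). We apply it to the \emph{finished} strict model of $\cM$. No constructor is treated individually, and no coherence theorem is applied to $\cM_\Phi$.
\item The remaining assertions concern initial algebras and universes. Once unwound, they involve one monad or one universe at a time, and follow by restriction (Propositions~\ref{prop:ia} and~\ref{prop:u}).
\end{enumerate}
The only results we import concern $\cM$ itself. They are collected in Theorem~\ref{thm:known}, and they are also the starting point of \cite{Ras25b}. Everything about $\cM_\Phi$, including its model structure, is proved here.

\subsection{Earlier Work and Scope}
The theorem is Rasekh's, as are the model structure on $\cM_\Phi$ and the definitions of the induced monads and fibred structures. The step of passing to a common member of the filter also occurs in his proofs, and goes back to filter quotients of toposes \cite[Section V.9]{MM94}. The description of type constructors as operations on presheaves is due to Awodey \cite{Awo18}, and Uemura isolated the three operations that it requires \cite{Uem23}. Lemma~\ref{lem:germ} is a form of the classical principle that models of finitary theories are closed under filtered colimits \cite[Lemma D2.4.9]{Joh02}. Our contribution is to reduce the whole theorem to these two lemmas.

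The recent internal language theorems of Maruyama \cite{Mar26} and Petrowitsch \cite{Pet26} present elementary $\infty$-toposes, up to equivalence, by models with univalent universes. The theorem considered here is about the fibrations of a given model category, and we do not use their results.

We prove all five cases of the theorem. Two clauses need a correction, because their literal readings are false: the stability of cofibrations under limits, and function extensionality in the absence of any cofibrancy assumption. Remark~\ref{rem:reading} gives the corrected statements, and Examples~\ref{ex:cl} and~\ref{ex:funext} give the counterexamples.

\section{Filter Quotients and the Main Theorem}
This section fixes the terminology and states the theorem. Its proof occupies Section~\ref{sec:proofs}.

\subsection{Model Categories and Filter Quotients}
Model categories are only required to have finite limits and colimits, and simplicial ones to have tensors and cotensors by finite simplicial sets. We write $\Mf$ for the full subcategory of fibrant objects of $\cM$.

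\begin{definition}
A \emph{model filter} on $\cM$ is a non-empty, upward closed, downward directed set $\Phi$ of subterminal objects such that each $U\in\Phi$ is fibrant and $-\times U$ preserves cofibrations and weak equivalences. It is \emph{simplicial} if $-\times U$ also preserves tensors by finite simplicial sets.
\end{definition}

Write $X_U=X\times U$. A statement holds \emph{for small $U$} if it holds for all $U\in\Phi$ below some member of $\Phi$. Finitely many such statements hold simultaneously for small $U$.

\begin{definition}
The \emph{filter quotient} $\cM_\Phi$ has the objects of $\cM$, and its morphisms are the \emph{germs}
\[
\cM_\Phi(X,Y)=\colim_{U\in\Phi^{\mathrm{op}}}\cM(X_U,Y)=\colim_{U\in\Phi^{\mathrm{op}}}\cM(X_U,Y_U).
\]
Thus a morphism $f$ has representatives $f_U\colon X_U\to Y_U$ for small $U$, and any two choices agree for small $U$. We call $f$ a \emph{fibration}, \emph{cofibration} or \emph{weak equivalence} if some $f_U$ is one. The functor $P\colon\cM\to\cM_\Phi$ sends a map $g$ to its germ, which we represent by the maps $g\times U$.
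\end{definition}

Taking fibres in this colimit gives, for $Z\to Y$ in $\cM$ and $\Delta\to Y$ in $\cM_\Phi$,
\begin{equation}\label{eq:slice}
(\cM_\Phi)_{/Y}(\Delta,Z)=\colim_U\cM_{/Y}(\Delta_U,Z).
\end{equation}

\begin{notation}
We keep the abbreviations of \cite{Ras25b}.
\begin{itemize}[leftmargin=*]
\item The underlying category has finite limits and colimits (\pr{FLC}) or small ones (\pr{LC}), is locally presentable (\pr{LP}), or is a Grothendieck topos (\pr{GT}) or an elementary topos (\pr{ET}).
\item Pullback along every fibration has a right adjoint (\pr{FE}). Pullback along every map has a right adjoint (\pr{LCC}) or a simplicial right adjoint (\pr{SLC}).
\item The model structure is simplicial (\pr{S}), right proper (\pr{RP}) or cofibrantly generated (\pr{CG}).
\item Trivial cofibrations are stable under pullback along fibrations (\pr{TCP}). The cofibrations are closed under limits in the arrow category (\pr{CL}), contain the monomorphisms (\pr{CIM}), or are exactly the monomorphisms (\pr{CEM}).
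\item Cell monads have initial algebras (\pr{IA}, Definition~\ref{def:ia}). Fibrations admit a suitable notion of structure (\pr{F}, Definition~\ref{def:f}). There are enough univalent universes (\pr{U}, Definition~\ref{def:u}).
\end{itemize}
\end{notation}

\subsection{Models of Type Theory}\label{subsec:models}
A map of presheaves $t\colon Y\to X$ is \emph{representable} if its pullback along each $x\in X(\Gamma)$ is represented by an object $\Gamma.x\to\Gamma$. A \emph{natural model} on a category with a terminal object is a representable map $t\colon\Tm\to\Ty$ \cite{Awo18}. This is the same as a category with families. We allow presheaves to take large values.

A rule with finitely many premises is interpreted as follows \cite{Awo18,Uem23}. The instances of its premises form a presheaf, and so do the instances of its conclusion. Both are built from $t$ and the previously interpreted rules by finite limits and by pushforwards along pullbacks of $t$, which account for bound variables. The rule is interpreted by a map between these presheaves, and typing conditions and judgmental equations are equalities between such maps. For example, $\Pi$-formation is a map to $\Ty$ from the presheaf
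\[
t_*(\Tm\times\Ty\to\Tm)\colon\ \Gamma\longmapsto\{(A,B)\mid A\in\Ty(\Gamma),\ B\in\Ty(\Gamma.A)\}.
\]
Every constructor and axiom in the table below is given by a family of such rules. Their precise form will play no role.

\begin{definition}
A model category $\cM$ \emph{models} a collection of constructors if $\Mf$ carries a natural model that interprets their rules, and in which the maps $\Gamma.A\to\Gamma$ are, up to isomorphism, exactly the fibrations over $\Gamma$. A functor \emph{preserves} the constructors if it underlies a map of natural models that preserves the terminal object and context extension and commutes with the interpretation of each rule.
\end{definition}

\subsection{The Main Theorem}

\begin{theorem}[{Rasekh \cite[Theorem 2.14]{Ras25b}}]\label{thm:main}
Choose a row of the table below, read as in Remark~\ref{rem:reading}. Let $\cM$ be a model category with the properties in the first column, and let $\Phi$ be a model filter on $\cM$, assumed simplicial in the last three rows.
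\begin{enumerate}[leftmargin=*]
\item $\cM_\Phi$ is a model category with the properties in the second column.
\item $\cM$ and $\cM_\Phi$ model the constructors of that row and of all rows above it.
\item $P$ preserves the structure named in the second column, as well as these constructors.
\end{enumerate}
\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{4.3cm}|p{3.2cm}|p{5.7cm}|}
\hline
$\cM$ & $\cM_\Phi$ & Constructors\\ \hline
Logical:\newline \pr{FLC}, \pr{TCP}, \pr{FE} & \pr{FLC}, \pr{TCP}, \pr{FE} & unit type, $\Sigma$-types, $\Pi$-types\\ \hline
Type-theoretic:\newline \pr{LC}, \pr{CL}, \pr{RP}, \pr{FE} & \pr{FLC}, \pr{CL}, \pr{RP}, \pr{FE} & identity types, function extensionality\\ \hline
Good:\newline \pr{LC}, \pr{S}, \pr{CIM}, \pr{CL}, \pr{RP}, \pr{SLC} & \pr{FLC}, \pr{S}, \pr{CIM}, \pr{CL}, \pr{RP}, \pr{SLC} & empty type, Booleans, coproducts, pushouts, cell complex types such as spheres and tori\\ \hline
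Excellent:\newline good, \pr{LP}, \pr{CG} & \pr{FLC}, \pr{S}, \pr{CIM}, \pr{CL}, \pr{RP}, \pr{SLC}, \pr{IA} & natural numbers, W-types, propositional truncations, James constructions, localizations\\ \hline
Type-theoretic model topos:\newline \pr{LC}, \pr{GT}, \pr{RP}, \pr{S}, \pr{CEM}, \pr{LP}, \pr{CG}, \pr{SLC}, \pr{F} & \pr{FLC}, \pr{ET}, \pr{RP}, \pr{S}, \pr{CEM}, \pr{SLC}, \pr{IA}, \pr{U} & arbitrarily large univalent universes, closed under $\Sigma$, $\Pi$, identity types and binary sums, and containing the cell complex types\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{remark}\label{rem:reading}
Three points need to be made explicit.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item In the second column, \pr{CL} refers to the limits provided by \pr{FLC}, that is, the finite ones. The wording of \cite{Ras25b} covers every limit that happens to exist. That version is false (Example~\ref{ex:cl}).
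\item In the second row, function extensionality means that dependent products along fibrations preserve trivial fibrations. We prove that the \emph{axiom} holds in $\cM_\Phi$ whenever it holds in $\cM$. It holds in $\cM$ if the fibrant objects are cofibrant, which is automatic from the third row on. Under the hypotheses of the second row alone, it can already fail in $\cM$ (Example~\ref{ex:funext}).
\item In the last row we assume arbitrarily large inaccessible cardinals. The universes of $\cM$ are constructed from them in \cite{Shu19}.
\end{enumerate}
\end{remark}

We rely on the following known results, none of which involves a filter.

\begin{theorem}\label{thm:known}
Let $\cM$ be as in the first column of some row.
\begin{enumerate}[leftmargin=*]
\item $\cM$ models the constructors of that row and of the rows above it. For the axiom of function extensionality, we assume that the fibrant objects are cofibrant.
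\item If $\cM$ is excellent, it satisfies \pr{IA} for the cell monads of \cite{LS20}.
\item If $\cM$ is a type-theoretic model topos, it satisfies \pr{U}.
\end{enumerate}
\end{theorem}

For (1), see \cite[Theorem 26]{AK11}, \cite[Proposition 2.13, Section 4.2, Lemma 5.9]{Shu15a}, \cite{LS20} and \cite[Theorem 6.3]{Shu19}, with strictness supplied by \cite{LW15}. Part (2) is \cite[Theorems 12.13 and 12.14]{LS20}, and part (3) is \cite[Theorems 5.22 and A.26]{Shu19}.

The next two examples justify Remark~\ref{rem:reading} and are not used in the proof. Both are categories of arrows $X=(X_1\to X_0)$. We write $J=(\emptyset\to1)$, and $\mathbf 2$ for the identity arrow on two points.

\begin{example}\label{ex:cl}
Let $\cN$ be the category of arrows of simplicial sets. Call $f$ a cofibration or weak equivalence if $f_1$ is one, and a fibration if $f_1$ is a Kan fibration and $f_0$ is invertible. Factorizations and lifts are obtained from those in component $1$, so this is a model structure. It is good, because limits and tensors are componentwise. It is cofibrantly generated by the usual generators, taken in both components, together with the maps $\emptyset\to\Delta^n$ and $\Delta^n\sqcup\Delta^n\to\Delta^n$ placed in component $0$. Hence $\cM=\cN^{\bN}$ is excellent. The sequences of $1$'s and finitely many $J$'s form a simplicial model filter $\Phi$.

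Let $X^k$ be the sequence with $\mathbf 2$ in place $k$ and $1$ elsewhere, and let $X$ be constant at $\mathbf 2$. Multiplying by $U\in\Phi$ does not change component $0$, so
\[
\cM_\Phi(T,X)=\prod_k\sset(T(k)_0,2)=\prod_k\cM_\Phi(T,X^k).
\]
Thus $X$ is the product of the $X^k$ in $\cM_\Phi$. Each $X^k\to1$ is a cofibration of $\cM_\Phi$, as we see by taking $U$ with $U(k)=J$. Their product $X\to1$ is not, since every $U$ has an entry $1$.
\end{example}

\begin{example}\label{ex:funext}
On arrows of sets, let every map be a weak equivalence. Call $f$ a cofibration if $f_1$ is bijective and $f_0$ is injective, and a fibration if $f_0$ is surjective. A map $X\to Y$ factors through $(X_1\to X_0\sqcup Y_0)$, and any lift in component $0$ solves a lifting problem. So this is a model structure, and it satisfies \pr{LC}, \pr{CL}, \pr{RP} and \pr{FE}. (It is even simplicial, if the $n$-simplices of $\Map(X,Y)$ are the $(n+1)$-tuples of maps that agree in component $1$.)

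A fibration $A\to\Gamma$ has the path object $(A_1\to A_0\times_{\Gamma_0}A_0)$. Hence two terms are propositionally equal exactly when they agree in component $1$. The objects $J$ and $\mathbf 2$ are fibrant, and the two maps $J\to\mathbf 2$ are pointwise equal since $J_1$ is empty. As points of $\mathbf 2^J\cong\mathbf 2$, they differ in component $1$. So the axiom of function extensionality fails in $\cM$, which is its own quotient by $\Phi=\{1\}$.
\end{example}

\section{Germs and Proofs}\label{sec:proofs}
Throughout, $\cM$ satisfies \pr{FLC} and \pr{FE}, as it does in every row, and $\Phi$ is a model filter. Since $U\to1$ is a fibration for $U\in\Phi$, the functor $-\times U$ is a left adjoint and preserves colimits.

\subsection{Finite Diagrams}
A \emph{finite diagram} consists of finitely many objects and arrows, subject to finitely many equations.

\begin{lemma}\label{lem:restrict}
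Let $D$ be a finite diagram in $\cM_\Phi$.
\begin{enumerate}[leftmargin=*]
\item For small $U$, the representatives $f_U$ of its arrows form a diagram $D_U$ in $\cM$, and the projections $X_U\to X$ induce an isomorphism $P(D_U)\cong D$.
\item $P$ preserves finite limits and colimits, and $\cM_\Phi$ has them.
\item An arrow of $D$ is invertible, monic, a fibration, a cofibration or a weak equivalence if and only if it is so in $D_U$ for small $U$. The same holds for a commutative square being a pullback.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each of the finitely many equations holds for small $U$. The projection $X_U\to X$ becomes invertible in $\cM_\Phi$, with inverse represented by the identity of $X_U$. These isomorphisms identify $P(f_U)$ with $f$.

(2) Preservation holds because filtered colimits of sets commute with finite limits and $-\times U$ preserves colimits. Existence then follows from (1).

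(3) For invertibility, apply (1) to the arrow together with its inverse. The three model categorical classes are stable under $-\times U$, by assumption for two of them and by pullback for fibrations. So if one $f_U$ lies in such a class, all smaller ones do. Given a commutative square $S$, choose $W$ such that $S_W$ commutes, and let $c$ be the comparison map from its corner to the pullback. Both $P$ and $-\times U$ preserve pullbacks. Hence $S$ is a pullback if and only if $Pc$ is invertible, if and only if $c\times U$ is invertible for small $U$, if and only if $S_U$ is a pullback for small $U$. Being monic is a pullback condition.
\end{proof}

We call the passage from $D$ to $D_U$ \emph{restriction}. It shows that any finite diagram, with any of the properties in (3), is isomorphic to the image of a diagram in $\cM$ with the same properties.

\begin{proposition}\label{prop:model}
$\cM_\Phi$ is a model category satisfying \pr{FLC} and \pr{FE}. It inherits from $\cM$ each of \pr{TCP}, \pr{RP}, \pr{CIM}, \pr{CEM}, \pr{LCC}, \pr{ET}, and \pr{CL} for finite limits. If $\cM$ and $\Phi$ are simplicial, it satisfies \pr{S} and inherits \pr{SLC}. The functor $P$ preserves the three classes of maps, dependent products, the subobject classifier and the simplicial structure.
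\end{proposition}

\begin{proof}
The functor $P$ preserves the three classes by definition. Consider the lifting, factorization, retract and two-out-of-three axioms, and the properties \pr{TCP}, \pr{RP}, \pr{CIM}, \pr{CEM} and finite \pr{CL}. Each starts from a finite diagram with properties as in Lemma~\ref{lem:restrict}(3), and asserts either a further such property or the existence of further arrows. We restrict the diagram, use the assertion in $\cM$, and apply $P$. For instance, a lifting problem of $i$ against $p$ restricts to one of $i_U$ against $p_U$, and the germ of a solution is a solution.

For \pr{FE} and \pr{LCC}, restriction reduces us to maps $B\to Y\xrightarrow{f}X$ of $\cM$, with $f$ a fibration in the first case, and a test object $Z\to X$ of $\cM$. By \eqref{eq:slice},
\begin{equation}\label{eq:pi}
(\cM_\Phi)_{/X}(Z,f_*B)=\colim_U\cM_{/X}(Z_U,f_*B)\cong\colim_U\cM_{/Y}((f^*Z)_U,B)=(\cM_\Phi)_{/Y}(f^*Z,B).
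\end{equation}
This bijection is induced by the counit, so $P(f_*B)$ is the required dependent product.

For \pr{ET}, let $m\colon A\to X$ be monic in $\cM_\Phi$. By Lemma~\ref{lem:restrict}(3), the maps $m_U$ are monic for small $U$, and a germ $X\to\Omega$ classifies $m$ if and only if its representative $X_U\to\Omega$ classifies $m_U$ for small $U$. Exactly one germ does so.

In the simplicial case, put $\Map_\Phi(X,Y)=\colim_U\Map(X_U,Y)$. Since $\Map(X_U,U)$ is a point, we have $\Map(X_U,Y)=\Map(X_U,Y_U)$, and this defines composition. For a finite simplicial set $K$, the functor $(-)^K$ commutes with filtered colimits, and $(X\otimes K)_U\cong X_U\otimes K$. Therefore
\[
\Map_\Phi(X\otimes K,Y)\cong\Map_\Phi(X,Y)^K\cong\Map_\Phi(X,Y^K).
\]
For a cofibration $i$ and a fibration $p$ of $\cM$, the pullback-hom of $Pi$ and $Pp$ is the filtered colimit of the pullback-homs of $i\times U$ and $p$. It is thus a Kan fibration, and is trivial if $i$ or $p$ is. By restriction this proves \pr{S}. Finally, under \pr{SLC}, the computation \eqref{eq:pi} holds with mapping spaces in place of hom-sets.
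\end{proof}

\subsection{Type Constructors}
If $\Gamma$ is fibrant in $\cM_\Phi$, then $\Gamma_U\to U$ is a fibration for small $U$, so $\Gamma_U$ is fibrant in $\cM$. A presheaf $X$ on $\Mf$ therefore has a \emph{presheaf of germs} on $(\cM_\Phi)_{\mathrm f}$,
\[
GX(\Gamma)=\colim_{U\text{ small}}X(\Gamma_U),
\]
on which a morphism $f$ acts through the maps $f_U$. We write $[x]\in GX(P\Gamma)$ for the germ of $x\in X(\Gamma)$. Every element of $GX$ has this form once its base $\Gamma$ is replaced by an isomorphic object $P(\Gamma_U)$.

\begin{lemma}\label{lem:germ}
The functor $G$ sends the presheaf represented by $\Gamma$ to the one represented by $P\Gamma$. It preserves finite limits, representable maps, and pushforwards along representable maps.
\end{lemma}

\begin{proof}
The first claim is the definition of $\cM_\Phi$, and filtered colimits commute with finite limits. Let $t\colon Y\to X$ be representable, let $x\in X(\Gamma)$, and let $q\in Y(\Gamma.x)$ be the generic element. Applying $G$ to the pullback square that defines $\Gamma.x$ shows that the pullback of $Gt$ along $[x]$ is represented by $P(\Gamma.x)$, with generic element $[q]$. Hence $Gt$ is representable.

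Now let $Z\to Y$ be a map of presheaves, and denote fibres by subscripts. By adjunction and the Yoneda lemma, $(t_*Z)(\Gamma)_x=Z(\Gamma.x)_q$. The pullback of $t$ along the restriction of $x$ to $\Gamma_U$ is represented by $\Gamma.x\times_\Gamma\Gamma_U=(\Gamma.x)_U$. Therefore
\[
G(t_*Z)(P\Gamma)_{[x]}=\colim_U Z\bigl((\Gamma.x)_U\bigr)_q=GZ\bigl(P(\Gamma.x)\bigr)_{[q]}=\bigl((Gt)_*GZ\bigr)(P\Gamma)_{[x]}.
\]
So the canonical map $G(t_*Z)\to(Gt)_*GZ$ is invertible.
\end{proof}

\begin{proposition}\label{prop:rules}
If $\cM$ models a collection of constructors, then so does $\cM_\Phi$, and $P$ preserves them.
\end{proposition}

\begin{proof}
Let $t\colon\Tm\to\Ty$ be the given model. By Lemma~\ref{lem:germ}, $Gt$ is a natural model. By the same lemma and induction on the construction in Subsection~\ref{subsec:models}, $G$ carries the presheaves of premises and conclusions of each rule for $t$ to those for $Gt$. So $G$ carries an interpretation of the rule to an interpretation of the rule, and as a functor it preserves all equations. The maps $x\mapsto[x]$ commute with these interpretations by definition, and they preserve context extension by the proof of the lemma.

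The context extensions of $Gt$ are isomorphic to maps $P(\Gamma.A\to\Gamma)$, so they are fibrations. Conversely, let $p$ be a fibration over a fibrant object of $\cM_\Phi$. For small $U$, the map $p_U$ is presented by some type $A$, and the germ of $A$ presents $p$.
\end{proof}

\subsection{Initial Algebras}
A \emph{fibred monad over} $\Gamma$ is a monad $T$ on the category of composable pairs $X\to\Delta\to\Gamma$ that leaves $\Delta\to\Gamma$ fixed and preserves pullback squares. We write $TX\to\Delta\to\Gamma$ for its value. Its algebras can be pulled back along maps into $\Delta$.

\begin{definition}\label{def:ia}
Let $T$ be a fibred monad over a fibrant object $\Gamma$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item A $T$-algebra $H\to\Gamma$ that is a fibration is \emph{weakly stable typal initial} if the following holds for every $\sigma\colon\Delta\to\Gamma$ with $\Delta$ fibrant. Every algebra map $C\to\sigma^*H$ over $\Delta$ that is a fibration has a section that is an algebra map.
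\item $T$ has \emph{representable lifts} if the following holds for every fibrant $\Delta$ with a map to $\Gamma$, all fibrations $B\to A\to\Delta$ and every algebra structure on $A$. The presheaf on $(\Mf)_{/\Delta}$ that sends $\tau$ to the set of algebra structures on $\tau^*B$ making $\tau^*B\to\tau^*A$ an algebra map is representable.
\end{enumerate}
A model category satisfies \pr{IA} for a class of such monads, called \emph{cell monads}, if each of them has an algebra as in (a) and satisfies (b).
\end{definition}

In \cite{LS20,Ras25b} this is stated for cell monads \emph{with parameters}. Such an object assigns a cell monad to each instance of the parameters, compatibly with pullback, and \cite[Definitions 12.4 and 12.5]{LS20} ask for (a) and (b) for each of these values. Conversely, a cell monad over $\Gamma$ is a cell monad with one term parameter of type $\Gamma$. The two formulations thus agree, and we need not mention parameters again.

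Let $T$ be a fibred monad over $\Gamma$ in $\cM$. A pair $X\to\Delta\to\Gamma$ in $\cM_\Phi$ restricts to pairs $X_U\to\Delta_U\to\Gamma$. Fix a small $W$ and put $T_\Phi X=PT(X_W)$, an object over $P(\Delta_W)\cong\Delta$. For $U\le W$, the object $X_U$ is the pullback of $X_W$ along $\Delta_U\to\Delta_W$. Since $T$ preserves pullback squares, we obtain isomorphisms
\[
(T_\Phi X)_U=T(X_W)\times U\cong T(X_U),
\]
compatible with shrinking $U$. Through them we define the action of $T_\Phi$ on morphisms, its unit and its multiplication as the germs of those of $T$. The functor and monad laws and the preservation of pullback squares hold for small $U$, hence in $\cM_\Phi$ by Lemma~\ref{lem:restrict}. So $T_\Phi$ is a fibred monad over $P\Gamma$.

The algebra laws are finitely many equations. Hence a $T_\Phi$-algebra structure on $X$ is a germ of $T$-algebra structures on the $X_U$, and $f$ is an algebra map if and only if $f_U$ is one for small $U$. In other words, finite diagrams of algebras also restrict.

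Following \cite[Section 3.1]{Ras25b}, the \emph{cell monads of $\cM_\Phi$} are, up to isomorphism of the monad and its base, the $T_\Phi$ with $T$ a cell monad of $\cM$. The base of $T$ may be of the form $\Gamma_U$, so this includes monads that are only defined over some $U\in\Phi$.

\begin{proposition}\label{prop:ia}
If $\cM$ satisfies \pr{IA}, then so does $\cM_\Phi$. The functor $P$ preserves weakly stable typal initial algebras and the objects representing lifts.
\end{proposition}

\begin{proof}
Let $H$ be as in (a) for $T$. Consider $\sigma\colon\Delta\to P\Gamma$ with $\Delta$ fibrant, and a fibration of $T_\Phi$-algebras $p\colon C\to\sigma^*PH$. For small $U$, the object $\Delta_U$ is fibrant, $(\sigma^*PH)_U$ is the pullback of the algebra $H$ along $\Delta_U\to\Gamma$, and $p_U$ is a fibration of $T$-algebras. So $p_U$ has an algebra section, whose germ is an algebra section of $p$.

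For (b), restriction lets us assume that $\Delta\to\Gamma$, the fibrations $B\to A\to\Delta$ and the algebra structure on $A$ come from $\cM$. Let $R\to\Delta$ represent their lifts. The lifts over a map $\Theta\to\Delta$ in $(\cM_\Phi)_{\mathrm f}$ are the germs of lifts over the maps $\Theta_U\to\Delta$. By \eqref{eq:slice} they form the set $\colim_U\cM_{/\Delta}(\Theta_U,R)=(\cM_\Phi)_{/\Delta}(\Theta,R)$, naturally in $\Theta$.
\end{proof}

\subsection{Univalent Universes}
The type theoretic rules for universes are already covered by Proposition~\ref{prop:rules}. It remains to transfer the model categorical property \pr{U}. We state it with the pseudofunctors of \cite[Section 3.2]{Ras25b} unwound, following \cite[Sections 3 and 5, Appendix A]{Shu19}.

\begin{definition}\label{def:f}
A \emph{notion of fibred structure} assigns to each map $p$ a small set $\bF(p)$ of \emph{structures}, contravariantly in pullback squares. A pullback square between structured maps is \emph{structured} if it respects their structures. Property \pr{F} asks for such an $\bF$ satisfying the following.
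\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item A map admits a structure if and only if it is a fibration.
\item For each $p\colon X\to Y$, the presheaf $\sigma\mapsto\bF(\sigma^*p)$ on $\cM_{/Y}$ is representable.
\item For a fibration $p$ over $B$ and a cofibration $i\colon A\to B$, the map $\bF(p)\to\bF(i^*p)$ is surjective.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:u}
Property \pr{U} asks for \pr{LCC}, \pr{F}, and structured fibrations $\pi_\alpha\colon\tilde V_\alpha\to V_\alpha$ with $V_\alpha$ fibrant, indexed by a level structure, satisfying the following.
\begin{enumerate}[label=(U\arabic*),leftmargin=*]
\item Let $p$ be a structured map over $B$ that admits a structured square to $\pi_\alpha$, and let $i\colon A\to B$ be a cofibration. Then every structured square $i^*p\to\pi_\alpha$ extends to a structured square $p\to\pi_\alpha$.
\item Every fibration is a pullback of some $\pi_\alpha$.
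\item Each $\pi_\alpha$ is univalent. That is, the projection $\Eq(\pi_\alpha)\to V_\alpha$, or equivalently its section $\mathrm{idtoequiv}$, is a weak equivalence. The object of equivalences $\Eq(\pi_\alpha)$ is built by finite limits, dependent products and cotensors with $\Delta^1$ \cite[Section 4]{Shu15b}.
\item The $\pi_\alpha$ form a Tarski hierarchy: there are compatible pullback squares from $\pi_\alpha$ to the universes at higher levels, and from $V_\alpha\to1$ to the universe at the successor level. The empty, unit, natural numbers and cell complex types are pullbacks of each $\pi_\alpha$.
\item For each of $\Sigma$, $\Pi$, identity types and binary sums, the universal input taken from the universes has a weakly stable output, exhibited as a pullback of the universe at the appropriate level.
\end{enumerate}
In (U5), the universal inputs are built from the $\pi_\alpha$ by finite limits and dependent products. The outputs for $\Sigma$ and $\Pi$ are composites and dependent products. A weakly stable identity type or sum over $\Gamma$ is a factorization of $A\to A\times_\Gamma A$ or $A\sqcup B\to\Gamma$ as a map $r$ followed by a fibration, such that every base change of $r$ along a map $\Delta\to\Gamma$ is a trivial cofibration.
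\end{definition}

\begin{proposition}\label{prop:u}
Let $\cM$ and $\Phi$ be simplicial. If $\cM$ satisfies \pr{U}, then so does $\cM_\Phi$, with the universes $P\pi_\alpha$.
\end{proposition}

\begin{proof}
Property \pr{LCC} holds by Proposition~\ref{prop:model}. Put $\bF_\Phi(p)=\colim_U\bF(p_U)$. Pullback squares restrict to pullback squares, so they act on these sets. By construction, a finite diagram of structured maps and structured squares restricts to such a diagram in $\cM$. We give $P\pi_\alpha$ the germ of the structure of $\pi_\alpha$.

Condition (F1) follows from Lemma~\ref{lem:restrict}(3). For (F2) we may assume that $p$ comes from $\cM$, where its presheaf is represented by $R\to Y$. For $\sigma\colon\Delta\to Y$ in $\cM_\Phi$, formula \eqref{eq:slice} gives
\[
\bF_\Phi(\sigma^*p)=\colim_U\cM_{/Y}(\Delta_U,R)=(\cM_\Phi)_{/Y}(\Delta,R).
\]
For (F3) and (U1), restrict the finitely many given data, extend in $\cM$, and take the germ. In (U1) the restricted squares land in $\pi_\alpha\times U$, and we first compose them with the structured square $\pi_\alpha\times U\to\pi_\alpha$, which $P$ inverts. For (U2), every fibration of $\cM_\Phi$ is isomorphic to the image of a fibration of $\cM$, and $P$ preserves pullbacks.

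For (U3)--(U5), apply $P$ to the given diagrams. By Lemma~\ref{lem:restrict} and Proposition~\ref{prop:model}, it preserves finite limits and colimits, dependent products, cotensors and the three classes of maps. By Proposition~\ref{prop:rules}, it preserves the types listed in (U4). Only the stability condition on $r$ remains. The base change of $Pr$ along a germ $\Delta\to\Gamma$ is isomorphic to the image of the base change of $r$ along a representative $\Delta_U\to\Gamma$, so it is a trivial cofibration.
\end{proof}

\subsection{The Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A Grothendieck topos is an elementary topos. Moreover, \pr{CEM} implies \pr{CIM} and \pr{CL}, so a type-theoretic model topos is excellent. Proposition~\ref{prop:model} therefore gives every entry of the second column except \pr{IA} and \pr{U}. These two hold in $\cM$ by Theorem~\ref{thm:known}(2) and (3), and they pass to $\cM_\Phi$ by Propositions~\ref{prop:ia} and~\ref{prop:u}. The same propositions show that $P$ preserves the structure involved. This proves (1) and the first half of (3).

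Theorem~\ref{thm:known}(1) and Proposition~\ref{prop:rules} give (2) and the second half of (3), apart from the assertions in Remark~\ref{rem:reading}(b). From the second row on, cofibrations in $\cM$ and $\cM_\Phi$ are stable under pullback, by \pr{CL} for finite limits. By adjunction, dependent products along fibrations preserve trivial fibrations in both. The axiom of function extensionality is a rule, so Proposition~\ref{prop:rules} transfers it whenever it holds in $\cM$. From the third row on it does hold in $\cM$: the initial object is strict by \pr{LCC}, so every map $\emptyset\to X$ is monic and every object is cofibrant by \pr{CIM}.
\end{proof}

\end{document}
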